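\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hgt}{\mathrm{ht}}

\title{Amenable subgroups, trees, and proper actions on finite-dimensional CAT(0) cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We turn Genevois' obstruction to proper actions on finite-dimensional CAT(0) cube complexes into a necessary and sufficient condition. Let $N$ be a normal subgroup of $G$ without non-abelian free subgroups. We show that $G$ has an action on such a complex which is proper on $N$ if and only if it virtually has one on a finite product of trees, with a fixed end in each tree. If $N$ is not normal, it has to be intersected with two of its conjugates, and one is not enough. As applications, we characterise the amenable groups and the wreath products which act properly in finite dimension, and we prove that the least possible dimension for a lamplighter group over $\Z^n$ is $n+1$. The phenomenon is specific to cube complexes: lamplighter groups over $\mathbb{F}_2$ act properly on two-dimensional CAT(0) complexes.
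\end{abstract}

\tableofcontents

\section{Introduction}

A group which acts properly on a CAT(0) cube complex need not act properly on a finite-dimensional one, and the difference has algebraic consequences, such as the Tits alternative \cite{SW,CS}. Abelian subgroups of unbounded rank explain some of the examples, but not all of them; see for instance \cite{JW}. Here and below, an action is \emph{proper} if its vertex stabilisers are finite.

A general obstruction was found by Genevois \cite[Theorem 1.1]{Gen}. He considers a collection $\mathcal{C}$ of finitely generated groups such that the commutator subgroup and the finite-index subgroups of any member contain members. He assumes that each member contains a non-abelian free subgroup, as well as a (locally finite)-by-(free abelian) subgroup $N$ which is \emph{$\delta$-normal}, meaning that any finitely many conjugates of $N$ have infinite intersection. His conclusion is that no member of $\mathcal{C}$ acts properly on a finite-dimensional CAT(0) cube complex.

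Our main result determines exactly when a subgroup such as $N$ obstructs properness. An \emph{ascending $G$-tree} is a simplicial tree, not necessarily locally finite, on which $G$ acts fixing a given end.

\begin{thm}\label{thm:Main}
Let $G$ be a group and $N \leq G$ a subgroup without non-abelian free subgroups. Let $\mathcal{M}$ be the set of intersections of finitely many conjugates of $N$. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ acts on a finite-dimensional CAT(0) cube complex in such a way that some $M \in \mathcal{M}$ acts properly;
\item[(ii)] there are $M \in \mathcal{M}$, a finite-index subgroup $G_0 \leq G$ and ascending $G_0$-trees $T_1, \ldots, T_n$ such that $M \cap G_0$ acts properly on $T_1 \times \cdots \times T_n$.
\end{itemize}
If $G$ is finitely generated, they are also equivalent to:
\begin{itemize}
\item[(iii)] there are $M \in \mathcal{M}$, a finite-index subgroup $G_0 \leq G$ and morphisms $\chi_1, \ldots, \chi_n : G_0 \to \Z$ such that $M \cap G_0(\chi_1,r) \cap \cdots \cap G_0(\chi_n,r)$ is finite for every $r \geq 0$.
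\end{itemize}
Moreover, if $G$ acts properly on a finite-dimensional CAT(0) cube complex $X$, then one can take $n \leq \dim X$ and $M= N \cap gNg^{-1} \cap hNh^{-1}$ for some $g,h \in G$.
\end{thm}

Given a group $G$ with a finite symmetric generating set $S$, a morphism $\chi : G \to \Z$ and an integer $r \geq 0$, the subgroup appearing in (iii) is
$$G(\chi,r)= \{ s_1 \cdots s_k \in \ker \chi \mid s_j \in S \text{ and } \chi(s_1 \cdots s_j) \leq r \text{ for all } j \}.$$
In a lamplighter group over $\Z$, for example, it consists of the configurations supported in a half-line. Condition (iii) does not depend on the choice of generators.

The proof also gives Genevois' criterion under weaker assumptions: no free subgroup is required, and $\delta$-normality is only needed for three conjugates.

\begin{thm}\label{thm:Collection}
Let $\mathcal{C}$ be a collection of finitely generated groups such that, for every $G \in \mathcal{C}$:
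\begin{itemize}
\item if $H \leq G$ has finite index, then $[H,H]$ contains a member of $\mathcal{C}$;
\item $G$ has a subgroup $N$ without non-abelian free subgroups such that $N \cap gNg^{-1} \cap hNh^{-1}$ is infinite for all $g,h \in G$.
\end{itemize}
Then no member of $\mathcal{C}$ acts properly on a finite-dimensional CAT(0) cube complex.
\end{thm}

When $N$ is normal we have $\mathcal{M}=\{N\}$, and Theorem \ref{thm:Main} can be used in both directions.

\begin{cor}\label{cor:Normal}
Let $N \lhd G$ have no non-abelian free subgroup, and assume that $G/N$ acts properly on a finite-dimensional CAT(0) cube complex. Then $G$ does so if and only if (ii) holds.

In particular, a group without non-abelian free subgroups acts properly on a finite-dimensional CAT(0) cube complex if and only if it virtually acts properly on a finite product of ascending trees. The number of trees can be taken at most equal to the dimension of the complex.
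\end{cor}

Our main application concerns the wreath products $A \wr B = (\bigoplus_B A) \rtimes B$. Such a group acts properly on a CAT(0) cube complex as soon as $A$ and $B$ do \cite{CSV,GenLamp}. In finite dimension, for $F \neq 1$ finite, $F \wr \mathbb{F}_2$ has no proper action \cite[Proposition 1.3]{Gen}, while $F \wr \Z^n$ has one in dimension $2n$ \cite[Proposition 9.33]{GenQM}. Recently, Button showed that $F \wr \Z^2$ acts properly on a product of four trees, but on no finite product of locally finite trees \cite[Theorem 3.1]{Button}. The general classification was left open in \cite[Section 4.1]{Gen}. It reads as follows.

\begin{thm}\label{thm:Wreath}
Let $A$ be a non-trivial group and $B$ an infinite group. Then $A \wr B$ acts properly on a finite-dimensional CAT(0) cube complex if and only if
\begin{itemize}
\item $A$ is countable and locally finite, and
\item $B$ is amenable and acts properly on a finite-dimensional CAT(0) cube complex.
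\end{itemize}
For such an $A$ and for $n \geq 1$, the least dimension of a CAT(0) cube complex on which $A \wr \Z^n$ acts properly is $n+1$. It is attained by a product of trees.
\end{thm}

The groups $B$ which occur are described by Corollary \ref{cor:Normal}. Not every finitely generated (locally finite)-by-$\Z$ group is one of them (Section \ref{sec:Normalisers}), so the necessary conditions of \cite[Corollary 4.3]{Gen} are not sufficient. If $B$ is finite, $A \wr B$ is virtually a power of $A$, so it acts properly in finite dimension if and only if $A$ does.

Finally, two natural strengthenings of these results are false.

\begin{thm}\label{thm:Sharp}
\leavevmode
\begin{itemize}
\item[(a)] In Theorems \ref{thm:Main} and \ref{thm:Collection}, three conjugates cannot be replaced with two.
\item[(b)] For every finite group $F$, the group $F \wr \mathbb{F}_2$ acts metrically properly on a locally finite two-dimensional CAT(0) complex made of Euclidean squares and right isosceles triangles.
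\end{itemize}
\end{thm}

The main new ingredient is the construction of trees from a component of the Roller boundary (Proposition \ref{prop:Trees}). It refines Caprace's theorem that the stabiliser of a boundary point is virtually (locally elliptic)-by-abelian \cite[Appendix B]{CFI}. His characters detect the finitely generated elliptic subgroups. The trees detect all of them, which is what an exact criterion requires. The overall strategy, descending through boundary components and then taking a median of three boundary points, is that of \cite{Gen}.

\section{Preliminaries}

We identify a CAT(0) cube complex $X$ with its vertex set, endowed with the combinatorial metric $d$, which counts separating hyperplanes. Halfspaces are sets of vertices. Two halfspaces $D,E$ (or their hyperplanes) are \emph{transverse} if each of $D,D^c$ meets each of $E,E^c$. A family of pairwise transverse hyperplanes has at most $\dim X$ members. Two non-transverse halfspaces are \emph{strongly separated} if no halfspace is transverse to both.

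A group acting on $X$ is \emph{elliptic} if its orbits are bounded, or equivalently if it has a finite orbit. Thus an action is proper if and only if all the elliptic subgroups are finite.

If a subgroup $G_0 \leq G$ of finite index $k$ acts on $X$, then $G$ has an \emph{induced action} on $X^k$, and one of the projections $X^k \to X$ is $G_0$-equivariant. So a subgroup $M \leq G$ acts properly on $X^k$ whenever $M \cap G_0$ acts properly on $X$.

\subsection{Roller boundary}

An \emph{orientation} chooses one halfspace for each hyperplane, so that no two chosen halfspaces are disjoint. We write $\xi \in D$ if the orientation $\xi$ chooses $D$. The orientations form the \emph{Roller compactification} $\overline{X}$, which contains $X$, and $\mathfrak{R}X= \overline{X} \setminus X$ is the \emph{Roller boundary}. A \emph{cubical component} is a class of orientations which pairwise differ on finitely many hyperplanes. It is a CAT(0) cube complex, whose metric counts these hyperplanes, and $X$ is one of the components. The \emph{median} of three orientations chooses the halfspaces which contain at least two of them.

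We use the following two facts, the second of which comes from \cite{CS,CFI}.

\begin{thm}[{\cite[Lemma 3.3 and Theorem 2.10]{Gen}}]\label{thm:Known}
Let $G$ act on a finite-dimensional CAT(0) cube complex $X$.
\begin{itemize}
\item[(a)] If $G$ fixes a point of the visual boundary, it stabilises a cubical component of $\mathfrak{R}X$.
\item[(b)] If $G$ has no non-abelian free subgroup, it has a finite orbit in $\overline{X}$.
\end{itemize}
\end{thm}

\subsection{Non-elementary actions}

The next statement gathers results of Caprace and Sageev.

\begin{thm}[\cite{CS}]\label{thm:CS}
Let $G$ act on a finite-dimensional CAT(0) cube complex $X$, with unbounded orbits and with no finite orbit in the visual boundary. Possibly after subdividing $X$, there are an invariant convex subcomplex $X_1 \times \cdots \times X_k$, $k \geq 1$, and a finite-index subgroup $G' \leq G$ acting on it factorwise, such that in each $X_i$:
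\begin{itemize}
\item[(a)] for every halfspace $D$, there is $u \in G'$ with $uD^c \subset D$;
\item[(b)] every halfspace $D$ contains a halfspace strongly separated from $D$;
\item[(c)] there are arbitrarily large families of pairwise disjoint halfspaces.
\end{itemize}
\end{thm}

\begin{proof}
Decompose the essential core into irreducible factors \cite[Propositions 3.5 and 2.6]{CS}, and let $G'$ be the subgroup preserving each factor. It acts on $X_i$ essentially and with no finite orbit in the visual boundary. Then (a) is the Flipping Lemma.

By \cite[Proposition 5.1]{CS}, there are strongly separated halfspaces $D_1,D_2$ with $D_1 \subset D \subset D_2$. The Double Skewering Lemma gives $u \in G'$ with $uD_2 \subset D_1$. Since $uD_1 \subset uD_2 \subset D$, the halfspace $uD_1$ satisfies (b).

By \cite[Theorem E and Lemma 7.1]{CS}, either $X_i$ has three pairwise disjoint halfspaces or it has an invariant line. The latter is excluded, as the endpoints of the line would give a finite orbit. If $D_1, \ldots, D_m$ are pairwise disjoint and $uD_m^c \subset D_m$, then the $2m-2$ halfspaces $D_j,uD_j$ with $j<m$ are pairwise disjoint. This proves (c).
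\end{proof}

\subsection{Ascending trees}

Let $T$ be an ascending $G$-tree. The vertices of the ray from a vertex $v$ to the fixed end are its \emph{ancestors} $v=v^{+0}, v^+=v^{+1}, v^{+2}, \ldots$ We write $v \preceq w$ if $w$ is an ancestor of $v$. Choose a \emph{height} function $\hgt : T \to \Z$ with $\hgt(v^+)= \hgt(v)+1$. The \emph{character} of $T$ is the morphism $\chi : G \to \Z$ such that $\hgt(gv)= \hgt(v)+ \chi(g)$.

To construct an ascending $G$-tree, it suffices to give a non-empty $G$-set and an equivariant map $v \mapsto v^+$ without periodic points, any two of whose forward orbits meet. One then joins each $v$ to $v^+$.

\begin{lemma}\label{lem:Basic}
Let $T$ be an ascending $G$-tree with character $\chi$, and $v$ a vertex.
\begin{itemize}
\item[(a)] If a sequence of vertices has heights $\leq r$ and consecutive distances $\leq C$, then all its terms have the same ancestor of height $r+C$.
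\item[(b)] If $\chi(g)=0$ and $2k \geq d(v,gv)$, then $g$ fixes $v^{+k}$. Hence the finitely generated subgroups of $\ker \chi$ are elliptic.
\item[(c)] An elliptic subgroup fixes $v^{+k}$ for all large $k$.
\end{itemize}
\end{lemma}

\begin{proof}
The geodesic between two vertices goes up to their first common ancestor and then down. This gives (a) and (b). An elliptic subgroup fixes a vertex, because no edge is inverted, and so it fixes all the ancestors of this vertex.
\end{proof}

\begin{lemma}\label{lem:Metric}
If $G$ acts properly on a product of ascending $G$-trees $T_1 \times \cdots \times T_n$, then the action is metrically proper, and the common kernel of the characters is the union of an increasing sequence of finite subgroups.
\end{lemma}

\begin{proof}
Fix vertices $v_i \in T_i$, and let $K_r$ be the stabiliser of $(v_1^{+r}, \ldots, v_n^{+r})$, which is finite. By Lemma \ref{lem:Basic}(b), the common kernel is $\bigcup_r K_r$. On the set of elements moving each $v_i$ by at most $r$, the characters take finitely many values. If two such elements $g,g'$ have the same values, then $g^{-1}g' \in K_r$ by Lemma \ref{lem:Basic}(b) again. So this set is finite.
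\end{proof}

The following construction is familiar from the theory of the Bieri--Neumann--Strebel invariant; compare \cite{Brown}.

\begin{lemma}\label{lem:Universal}
Let $G$ be finitely generated and let $\chi : G \to \Z$ be a morphism.
\begin{itemize}
\item[(a)] Each $G(\chi,r)$ is elliptic in every ascending $G$-tree with character $\chi$.
\item[(b)] There is an ascending $G$-tree $T_\chi$ with character $\chi$, in which every elliptic subgroup is contained in some $G(\chi,r)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), fix a vertex $v$ and set $C= \max_{s \in S} d(v,sv)$. Write $g \in G(\chi,r)$ as $s_1 \cdots s_k$, as in the definition. Lemma \ref{lem:Basic}(a), applied to the vertices $s_1 \cdots s_jv$ for $0 \leq j \leq k$, shows that $g$ fixes $v^{+(r+C)}$.

For (b), take as vertices the pairs $(U,r)$, where $r \in \Z$ and $U$ is a connected component of the subgraph of the Cayley graph spanned by $\{ \chi \leq r\}$. Set $g(U,r)=(gU,r+\chi(g))$, and $(U,r)^+=(U',r+1)$ where $U' \supset U$. Forward orbits meet because the Cayley graph is connected. If $r \geq 0$ and $1 \in U$, the stabiliser of $(U,r)$ is $G(\chi,r)$. We conclude by Lemma \ref{lem:Basic}(c).
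\end{proof}

\section{Proof of the exact criterion}

Theorems \ref{thm:Main} and \ref{thm:Collection} will be deduced from the following statement, which holds for arbitrary actions.

\begin{thm}\label{thm:Splitting}
Let $G$ act on a finite-dimensional CAT(0) cube complex $X$. There are a finite-index subgroup $G_0 \leq G$, a CAT(0) cube complex $Y$ with an action of $G_0$, and ascending $G_0$-trees $T_1, \ldots, T_n$, such that:
\begin{itemize}
\item[(a)] $\dim Y + n \leq \dim X$;
\item[(b)] a subgroup of $G_0$ is elliptic in $X$ if and only if it is elliptic in $Y$ and in every $T_i$;
\item[(c)] for every $N \leq G_0$ without non-abelian free subgroups, there are $g,h \in G_0$ such that $N \cap gNg^{-1} \cap hNh^{-1}$ is elliptic in $Y$.
\end{itemize}
\end{thm}

The proof has two steps, according to whether or not a component of the Roller boundary is virtually stabilised.

\subsection{Step 1: From a boundary component to trees}

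\begin{prop}\label{prop:Trees}
Let $G$ act on a finite-dimensional CAT(0) cube complex $X$ and stabilise a cubical component $Y$ of $\mathfrak{R}X$. There are a finite-index subgroup $G_0 \leq G$ and ascending $G_0$-trees $T_1, \ldots, T_n$, with $1 \leq n \leq \dim X - \dim Y$, such that a subgroup of $G_0$ is elliptic in $X$ if and only if it is elliptic in $Y$ and in every $T_i$.
\end{prop}

Let $\cP$ be the set of halfspaces of $X$ which contain every point of $Y$. For $x \in X$, set $\cP_x= \{ D \in \cP \mid x \notin D\}$. The symmetric difference $\cP_x \triangle \cP_y$ is finite for all $x,y \in X$.

We will use the following observation. Given $x \in X$ and $\xi \in \overline{X}$, any two halfspaces containing $\xi$ but not $x$ are nested or transverse, and each of them is contained in only finitely many others. So, among these halfspaces, antichains have at most $\dim X$ elements, and infinite chains are strictly decreasing sequences.

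\begin{lemma}\label{lem:Projection}
There is an equivariant map $\pi : X \to Y$ such that
\begin{equation}\label{eq:Distance}
d(x,y)= d(\pi(x),\pi(y))+ |\cP_x \triangle \cP_y| \quad \text{for all } x,y \in X.
\end{equation}
Moreover, each $\cP_x$ is the union of a finite set and of $k$ strictly decreasing sequences, with $1 \leq k \leq \dim X - \dim Y$.
\end{lemma}

\begin{proof}
Say that a hyperplane \emph{crosses} $Y$ if it separates two points of $Y$. Let $\pi(x)$ choose the side of $x$ for the hyperplanes crossing $Y$, and the side of $Y$ for the others. Any two chosen halfspaces share $x$ or a point of $Y$, so $\pi(x)$ is an orientation.

Fix $\xi \in Y$, and suppose that $\pi(x)$ and $\xi$ differ on infinitely many hyperplanes. These hyperplanes cross $Y$ and separate $x$ from $\xi$. By Ramsey's theorem, some of them bound a strictly decreasing sequence of halfspaces containing $\xi$. Some $\xi' \in Y$ lies outside the first term, hence outside all the terms, which contradicts $d(\xi,\xi')< \infty$. Thus $\pi(x) \in Y$. Equivariance and \eqref{eq:Distance} follow from the definition. The set $\cP_x$ is infinite, since it consists of the halfspaces containing $\pi(x) \notin X$ but not $x$.

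A cube of $Y$ of dimension $m= \dim Y$ provides $m$ pairwise transverse hyperplanes $J_1, \ldots, J_m$ of $X$ which cross $Y$. Choose a vertex of $X$ on each side of each $J_i$. All but finitely many $D \in \cP_x$ avoid these $2m$ vertices. As they contain $Y$, such halfspaces are transverse to every $J_i$. So their antichains have at most $\dim X -m$ elements, and by Dilworth's theorem \cite{Dilworth} they are covered by $\dim X-m$ chains. At least one of these chains is infinite.
\end{proof}

If $C$ is a strictly decreasing sequence in $\cP$, let $I(C)$ be the set of halfspaces which contain a term of $C$. We call $I(C) \subset \cP$ a \emph{direction}; similar notions appear in \cite{Hagen} and \cite[Section 4]{GenCyc}. A direction is closed under passing to larger halfspaces, and $I(C)$ does not change if $C$ is replaced with a subsequence. For a direction $I$, set
$$I^\ast = I \setminus \bigcup \{ I' \mid I' \text{ is a direction and } I' \subsetneq I\}.$$

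\begin{lemma}\label{lem:Directions}
The number $n$ of directions satisfies $1 \leq n \leq \dim X - \dim Y$. Moreover, for every $x \in X$:
\begin{itemize}
\item[(a)] each $I^\ast \cap \cP_x$ is infinite, and the union of these $n$ sets is cofinite in $\cP_x$;
\item[(b)] if $E \in I$, then all but finitely many members of $I^\ast \cap \cP_x$ are contained in $E$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $C_1, \ldots, C_k$ be the sequences given by Lemma \ref{lem:Projection} for $\cP_x$, and let $C$ be any strictly decreasing sequence in $\cP$. The terms of $C$ containing $x$ separate $x$ from a vertex outside the first term, so there are finitely many of them. Hence $C$ shares a subsequence with some $C_j$, and $I(C)=I(C_j)$. This gives $1 \leq n \leq k$.

A direction containing infinitely many terms of $C_j$ contains $I(C_j)$. So all but finitely many terms of $C_j$ lie in $I(C_j)^\ast$, which proves (a).

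If (b) fails, then infinitely many terms of some $C_j$ lie in $I^\ast$ and are not contained in $E$. Then $I(C_j) \subset I$ and $E \notin I(C_j)$. So $I(C_j)$ is a direction strictly contained in $I$ which meets $I^\ast$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Trees}]
The group $G$ permutes the $n$ directions. Let $G_0$ be the kernel of this action. We associate a tree to each direction $I$.

For $D \in \cP_x$, let $\ell_x(D)$ be the number of halfspaces which contain $D$ but not $x$. For $k \geq 1$, set
$$\Lambda_x(k)= \{ D \in I^\ast \cap \cP_x \mid \ell_x(D)=k \}.$$
These sets partition $I^\ast \cap \cP_x$. They are antichains, hence finite. By Lemma \ref{lem:Directions}(a), infinitely many of them are non-empty.

Let $x,y \in X$, and consider the finite set $\Delta = I \cap (\cP_x \triangle \cP_y)$. By Lemma \ref{lem:Directions}(b), all but finitely many $D \in I^\ast \cap (\cP_x \cup \cP_y)$ belong to $\cP_x \cap \cP_y$ and are contained in every member of $\Delta$. Every halfspace containing such a $D$ belongs to $I$. Therefore
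$$\ell_x(D)- \ell_y(D)= |\Delta \cap \cP_x| - |\Delta \cap \cP_y|,$$
and the right-hand side is a constant $c$ independent of $D$. It follows that
\begin{equation}\label{eq:Tails}
\Lambda_x(k+c)= \Lambda_y(k) \quad \text{for all large } k.
\end{equation}

Let $T_I$ be the set of all sequences of the form
$$\sigma(x,k)= \big( \Lambda_x(k), \Lambda_x(k+1), \Lambda_x(k+2), \ldots \big), \qquad x \in X,\ k \geq 1,$$
and let $\sigma \mapsto \sigma^+$ delete the first term. This map has no periodic point, because a sequence has infinitely many non-empty terms and these are pairwise distinct. Any two forward orbits meet by \eqref{eq:Tails}. The group $G_0$ acts termwise, with $g \sigma(x,k)= \sigma(gx,k)$. So $T_I$ is an ascending $G_0$-tree.

Let $H \leq G_0$. If $H$ has a finite orbit in $X$, then it has one in $Y$ and in each $T_I$, since the maps $\pi$ and $x \mapsto \sigma(x,1)$ are equivariant.

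Conversely, assume that $H$ is elliptic in $Y$ and in each $T_I$, and fix $x \in X$. By Lemma \ref{lem:Basic}(c), $H$ fixes the vertex $\sigma(x,k)$ of $T_I$ for some $k$. So it preserves $\bigcup_{j \geq k} \Lambda_x(j)$, which is cofinite in $I^\ast \cap \cP_x$. Taking the union over all directions and using Lemma \ref{lem:Directions}(a), we obtain an $H$-invariant cofinite subset $\mathcal{Q} \subset \cP_x$. Then $|\cP_x \triangle \cP_{hx}| \leq 2 |\cP_x \setminus \mathcal{Q}|$ for every $h \in H$. By \eqref{eq:Distance}, the orbit $Hx$ is bounded.
\end{proof}

\subsection{Step 2: Three conjugates}

\begin{prop}\label{prop:Three}
Let $G$ act on a finite-dimensional CAT(0) cube complex $X$, and assume that no finite-index subgroup stabilises a cubical component of $\mathfrak{R}X$. If $N \leq G$ has no non-abelian free subgroup, then $N \cap gNg^{-1} \cap hNh^{-1}$ is elliptic for some $g,h \in G$.
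\end{prop}

In \cite{Gen}, three conjugates are used for each irreducible factor. Here the same three must work in all the factors, and we choose them at random. Random products are used in a similar way in \cite{FLM} to find regular elements.

Say that two points of $\overline{X}$ are \emph{remote} if they lie in two disjoint strongly separated halfspaces. The next lemma is a variant of \cite[Lemma 3.6]{Gen} and \cite[Lemma 5.14]{FLM}.

\begin{lemma}\label{lem:Median}
The median of three pairwise remote points of $\overline{X}$ belongs to $X$.
\end{lemma}

\begin{proof}
Fix $x \in X$. It suffices to show that, if $\alpha$ and $\beta$ are remote, then only finitely many halfspaces contain $\alpha$ and $\beta$ but not $x$. Let $A \ni \alpha$ and $B \ni \beta$ be disjoint and strongly separated, and pick vertices $a \in A$ and $b \in B$. A halfspace containing $\alpha$ and $\beta$ but neither $a$ nor $b$ would be transverse to both $A$ and $B$. So each halfspace under consideration separates $x$ from $a$ or from $b$.
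\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Three}]
We may assume that $G$ is not elliptic. By Theorem \ref{thm:Known}(a), it has no finite orbit in the visual boundary. Let $X_1 \times \cdots \times X_k$ and $G'$ be given by Theorem \ref{thm:CS}. By Theorem \ref{thm:Known}(b), some finite-index subgroup $N_0 \leq N \cap G'$ fixes a point $\xi_i \in \overline{X_i}$ for every $i$.

Set $m=4k+1$. In $X_i$, choose pairwise disjoint halfspaces $B_1, \ldots, B_m$, halfspaces $A_j \subset B_j$ strongly separated from $B_j$, and elements $u_{i,j} \in G'$ with $u_{i,j}A_j^c \subset A_j$. Let $\alpha, \beta \in \overline{X_i}$. If neither of them lies in $B_j$, then $u_{i,j} \alpha \in A_j$ and $\beta \in B_j^c$, so $u_{i,j}\alpha$ and $\beta$ are remote. Hence there are at most two indices $j$ for which $u_{i,j}\alpha$ and $\beta$ are not remote.

Let $w=w_1 \cdots w_k$, where $w_i=u_{i,j_i}$ and the indices $j_i$ are independent and uniform in $\{1, \ldots,m\}$. Fix $i$ and $\alpha,\beta \in \overline{X_i}$. The points $w \alpha$ and $\beta$ are remote if and only if
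$$w_i (w_{i+1} \cdots w_k \alpha) \quad \text{and} \quad (w_1 \cdots w_{i-1})^{-1} \beta$$
are remote. Conditioning on the indices other than $j_i$, we see that this fails with probability at most $2/m$.

Since $2k/m<1$, there is $g \in G'$ such that $g \xi_i$ is remote from $\xi_i$ for every $i$. Since $4k/m<1$, there is then $h \in G'$ such that $h\xi_i$ is remote from both $\xi_i$ and $g \xi_i$ for every $i$. By Lemma \ref{lem:Median}, the median of $\xi_i,g\xi_i,h\xi_i$ is a vertex of $X_i$. These $k$ vertices are fixed by $N_0 \cap gN_0g^{-1} \cap hN_0h^{-1}$, which has finite index in $N \cap gNg^{-1} \cap hNh^{-1}$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:Splitting}]
We argue by induction on $\dim X$. If no finite-index subgroup stabilises a cubical component of $\mathfrak{R}X$, take $G_0=G$, $Y=X$ and $n=0$, and apply Proposition \ref{prop:Three}. Otherwise, Proposition \ref{prop:Trees} gives a finite-index subgroup $G_1$, a component $Y_1$ and $n_1 \geq 1$ ascending $G_1$-trees, with $\dim Y_1+n_1 \leq \dim X$. Apply the induction hypothesis to the action of $G_1$ on $Y_1$, and add these $n_1$ trees to the ones it provides.
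\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Assume that $G$ acts on a finite-dimensional complex $X$ and that $M \in \mathcal{M}$ acts properly. Apply Theorem \ref{thm:Splitting}, and then its item (c) to $M \cap G_0$. We obtain $g,h \in G_0$ such that $M' \cap G_0$ is elliptic in $Y$, where $M'=M \cap gMg^{-1} \cap hMh^{-1} \in \mathcal{M}$. A subgroup of $M' \cap G_0$ which is elliptic in every $T_i$ is then elliptic in $X$, hence finite. This proves (ii), with $n \leq \dim X$. If $G$ itself acts properly, we can start from $M=N$, which gives the last assertion.

Conversely, (ii) implies (i) by inducing the action. If $G$ is finitely generated, then so is $G_0$. Lemma \ref{lem:Universal}(a) shows that (ii) implies (iii) for the characters of the trees $T_i$. Lemma \ref{lem:Universal}(b) shows that (iii) implies (ii) for the trees $T_{\chi_i}$. Neither implication changes $M$ or $n$.
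\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Collection}]
Suppose otherwise, and choose a proper action of some $G \in \mathcal{C}$ on a complex $X$ of the least possible dimension. Apply Theorem \ref{thm:Splitting}. For $g,h \in G_0$, the group $G_0 \cap N \cap gNg^{-1} \cap hNh^{-1}$ is infinite, so it is not elliptic in $X$. By items (b) and (c), this forces $n \geq 1$, and therefore $\dim Y< \dim X$.

Let $G' \leq [G_0,G_0]$ belong to $\mathcal{C}$. It is finitely generated and lies in the kernel of every character, so it is elliptic in every $T_i$ by Lemma \ref{lem:Basic}(b). Hence $G'$ acts properly on $Y$, contradicting the choice of $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Normal}]
Necessity follows from Theorem \ref{thm:Main}. If (ii) holds, then $G$ acts on a finite-dimensional complex $X$ on which $N$ acts properly. If $G/N$ acts properly on $X'$, then $G$ acts properly on $X \times X'$. The second assertion is the case $N=G$.
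\end{proof}

\section{Applications}

\subsection{Wreath products}

Write $W=A \wr B= L \rtimes B$, where $L$ is the group of finitely supported maps $B \to A$ and $(b \cdot f)(c)=f(b^{-1}c)$. The actions needed for Theorem \ref{thm:Wreath} come from the following proposition. As in \cite{GenQM,GenLamp}, the idea is to identify configurations which agree outside a given region.

\begin{prop}\label{prop:Construction}
Let $A$ be countable and locally finite. If $B$ acts properly on a product of $n$ ascending $B$-trees, then $W=A \wr B$ acts properly on a product of $n+1$ ascending $W$-trees.
\end{prop}

\begin{proof}
Let $T_1, \ldots, T_n$ be the trees and $\chi_1, \ldots, \chi_n$ their characters. Let $T_0$ be a line on which $B$ acts by translations, with character $\chi_0=-\chi_1- \cdots - \chi_n$. Fix vertices $v_i \in T_i$, and write $A$ as an increasing union of finite subgroups $A_0 \leq A_1 \leq \cdots$.

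For a vertex $w \in T_i$, let $L_w \leq L$ consist of the maps $f$ such that
$$f(c) \in A_{d(cv_i,w)} \ \text{ if } cv_i \preceq w, \qquad f(c)=1 \ \text{ otherwise}.$$
We have $b \cdot L_w=L_{bw}$, $L_w \leq L_{w^+}$ and $\bigcup_k L_{w^{+k}}=L$. Consequently, the pairs $(fL_w,w)$ form an ascending $W$-tree $\widehat{T}_i$, for
$$(fL_w,w)^+=(fL_{w^+},w^+) \quad \text{and} \quad f'b\,(fL_w,w)=(f'(b \cdot f)L_{bw},bw).$$

Let $E \leq W$ be elliptic in $\widehat{T}_0, \ldots, \widehat{T}_n$. For some $r$, it fixes all the vertices $(L_{w_i},w_i)$ with $w_i=v_i^{+r}$. Its image in $B$ fixes every $w_i$, so this image is finite. Moreover, $E \cap L \leq \bigcap_i L_{w_i}$, and the elements of this intersection are supported in
$$\Sigma = \{ c \in B \mid cv_i \preceq w_i \text{ for } 0 \leq i \leq n\}.$$
If $c \in \Sigma$, then $\chi_i(c) \leq r$ for all $i$. As the characters add up to zero, we also have $\chi_i(c) \geq -nr$. Thus $d(cv_i,w_i)=r- \chi_i(c) \leq (n+1)r$ for all $i$. By Lemma \ref{lem:Metric}, $\Sigma$ is finite. The elements of $E \cap L$ are supported in $\Sigma$ and take their values in $A_{(n+1)r}$, so $E$ is finite.
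\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Wreath}]
Assume that $A$ and $B$ satisfy the two conditions. By Corollary \ref{cor:Normal}, a finite-index subgroup $B_0 \leq B$ acts properly on a finite product of ascending trees. Proposition \ref{prop:Construction} applies to $L \rtimes B_0 \cong A^{[B:B_0]} \wr B_0$, and we induce the action to $W$.

Conversely, assume that $W$ acts properly on a finite-dimensional CAT(0) cube complex. Then so does $B$. By Corollary \ref{cor:Normal} and Lemma \ref{lem:Metric}, the torsion-free abelian subgroups of $W$ have finite rank. As $B$ is infinite, $A$ must be a torsion group, and so is $L$. Theorem \ref{thm:Main} provides a finite-index subgroup $W_0 \leq W$ and finitely many ascending $W_0$-trees such that $L \cap W_0$ acts properly on their product. The characters vanish on $L \cap W_0$, so this group is countable and locally finite by Lemma \ref{lem:Metric}. The same then holds for $L$ and $A$.

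Choose $f \neq 1$ in $L \cap W_0$, and let $H$ be a finitely generated subgroup of $B \cap W_0$ on which all the characters vanish. By Lemma \ref{lem:Basic}(b), $\langle H,f \rangle$ is elliptic in every tree, so $\langle H,f \rangle \cap L$ is finite. Thus $f$ has finitely many conjugates under $H$. Their supports form a finite non-empty $H$-invariant subset of $B$, so $H$ is finite. Therefore $B \cap W_0$ is (locally finite)-by-abelian, and $B$ is amenable.

Now let $B=\Z^n$. It acts properly on a product of $n$ lines, so $W$ acts properly on a product of $n+1$ trees by Proposition \ref{prop:Construction}. Suppose that $W$ acts properly on a complex of dimension at most $n$. By Corollary \ref{cor:Normal}, a finite-index subgroup $W_0$ acts properly on a product of ascending trees $T_1, \ldots, T_m$ with $m \leq n$. The morphism $(\chi_1, \ldots, \chi_m) : B \cap W_0 \to \Z^m$ given by their characters has a non-trivial kernel or an image of finite index. In both cases, there is $t \neq 1$ in $B \cap W_0$ with $\chi_i(t) \leq 0$ for all $i$.

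Choose $f \neq 1$ in $L \cap W_0$. It has finite order, so it fixes a vertex $w_i$ in each $T_i$. By Lemma \ref{lem:Basic}(a), the vertices $t^kw_i$, $k \geq 0$, have a common ancestor $u_i$. The pairwise distinct elements $t^kft^{-k}$, $k \geq 0$, all fix $(u_1, \ldots, u_m)$. This contradicts properness.
\end{proof}

By Lemma \ref{lem:Metric}, the actions constructed above are metrically proper. So the classification is the same for both notions of properness.

\subsection{Normalisers and finite normal subgroups}\label{sec:Normalisers}

Our next statement strengthens the dichotomy for normalisers of infinite torsion subgroups given by \cite[Theorem 1.4]{Gen}.

\begin{cor}
Let $G$ act properly on a finite-dimensional CAT(0) cube complex $X$, and let $L \leq G$ have no non-abelian free subgroup. There are a finite-index subgroup $H \leq N_G(L)$ and a morphism $\beta : H \to \Z^n$, with $n \leq \dim X$, such that every finitely generated subgroup $K \leq \ker \beta$ meets $L$ in a finite group. In particular, $K$ virtually centralises every finite subset of $L \cap \ker \beta$.
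\end{cor}

\begin{proof}
Apply Theorem \ref{thm:Main} to $L \lhd N_G(L)$, and let $\beta$ be the product of the characters of the trees. Then $K$ is elliptic in every tree, so $K \cap L$ is finite. If $\Phi \subset L \cap \ker \beta$ is finite, then $\langle K, \Phi \rangle \cap L$ is a finite group which contains $\Phi$ and is normalised by $K$.
\end{proof}

If $L$ is a torsion group, then $L \cap \ker \beta$ has finite index in $L$. So the free subgroup found in \cite{Gen} can be replaced with a finite-index subgroup of any prescribed finitely generated subgroup of $\ker \beta$.

Theorem \ref{thm:Main} also gives obstructions for solvable groups, to which the criterion of \cite{Gen} does not apply.

\begin{cor}\label{cor:Finite}
A finitely generated group $G$ acting properly on a finite-dimensional CAT(0) cube complex has a largest finite normal subgroup.
\end{cor}

\begin{proof}
The union $N$ of the finite normal subgroups of $G$ is a locally finite normal subgroup. Let $G_0, T_1, \ldots, T_n$ be given by Theorem \ref{thm:Main}. If the character of $T_i$ is zero, then $G_0$ is elliptic in $T_i$. Otherwise, some element of $G_0$ has an axis in $T_i$. The fixed set of a finite normal subgroup of $G_0$ is a non-empty $G_0$-invariant subtree, so it contains this axis. In both cases $N \cap G_0$ is elliptic in $T_i$. Hence $N$ is finite.
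\end{proof}

For example, consider the following variant of a classical group of P.~Hall, where $p$ is a prime:
$$B= \left\{ \begin{pmatrix} 1 & a & c \\ 0 & t^k & b \\ 0 & 0 & 1 \end{pmatrix} \;\middle|\; a,b,c \in (\Z/p)[t,t^{-1}],\ k \in \Z \right\}.$$
It is generated by $\mathrm{diag}(1,t,1)$ and two elementary matrices, and it is (locally finite)-by-$\Z$. Its centre is infinite of exponent $p$. By Corollary \ref{cor:Finite}, neither $B$ nor any $A \wr B$ acts properly on a finite-dimensional CAT(0) cube complex. So the converse of \cite[Corollary 4.3]{Gen} fails, even for finitely generated groups.

\section{Limits of the criterion}

\subsection{Two conjugates are not enough}

\begin{proof}[Proof of Theorem \ref{thm:Sharp}(a)]
Let $R=(\Z/p)[t,t^{-1}]$ with $p$ prime, and $\Gamma = \mathrm{SL}_2(R)$. This $S$-arithmetic group is finitely generated, and it acts properly on the product of the Bruhat--Tits trees of the places $0$ and $\infty$. By the normal subgroup theorem \cite[Chapter VIII]{Margulis}, an infinite normal subgroup of a finite-index subgroup of $\Gamma$ has finite index. In particular, every finite-index subgroup has finite abelianisation.

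Let $N \leq \Gamma$ consist of the upper triangular matrices whose diagonal entries are powers of $t$. It is (locally finite)-by-$\Z$. We claim that $N \cap gNg^{-1}$ is infinite for every $g \in \Gamma$. Let $(a,c)$ be the first column of $g$. If $c=0$, then $g$ normalises $N$. Otherwise $R/(c)$ is finite, so $c$ divides $t^k-1$ for infinitely many $k$. For these $k$, the matrix
$$\begin{pmatrix} t^k & a(t^{-k}-t^k)/c \\ 0 & t^{-k} \end{pmatrix} \in N$$
multiplies the column $(a,c)$ by $t^{-k}$, so it belongs to $gNg^{-1}$. This proves the claim.

The finite-index subgroups of $\Gamma$ therefore form a counterexample to Theorem \ref{thm:Collection} with two conjugates. They are also elliptic in all their ascending trees, by Lemma \ref{lem:Basic}(b). So no intersection of two conjugates of $N$ satisfies (ii) in Theorem \ref{thm:Main}.
\end{proof}

\subsection{A two-dimensional CAT(0) complex}

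\begin{proof}[Proof of Theorem \ref{thm:Sharp}(b)]
Let $T$ be the standard Cayley tree of $\mathbb{F}_2$, viewed as a metric tree, and write $F \wr \mathbb{F}_2= L \rtimes \mathbb{F}_2$ with $L= \bigoplus_{b \in \mathbb{F}_2} F_b$. For $z=(x,r) \in T \times \mathbb{R}$, let $L_z$ be the finite subgroup generated by the $F_b$ with $d(x,b) \leq r$. Define
$$Z= (L \times T \times \mathbb{R})/\!\sim, \qquad (f,z) \sim (f',z) \iff f^{-1}f' \in L_z.$$
The group $F \wr \mathbb{F}_2$ acts on $Z$. Since $\mathbb{F}_2$ acts freely on $T$, the point stabilisers are conjugate to the finite groups $L_z$.

For every edge $e$ of $T$, cut the strip $e \times \mathbb{R}$ along the lines of slope $\pm 1$ through its boundary points of integer height. The pieces are squares and right isosceles triangles. The group $L_z$ is constant on each open cell, and can only increase on its faces. So $Z$ is a piecewise Euclidean complex with two shapes of $2$-cells. It is locally finite, so the action is metrically proper.

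The maps $(f,x,r) \mapsto (f,x,r+s)$, $s \geq 0$, are well defined on $Z$ and push any loop into the contractible sheet $\{1\} \times T \times \mathbb{R}$. Hence $Z$ is simply connected. By \cite[II.5.4 and II.5.6]{BH}, it remains to check that every embedded cycle in a vertex link has length at least $2\pi$.

First consider a vertex over $(x,r)$, where $x$ is the midpoint of an edge. Let $K_1$ and $K_2$ be generated by the $F_b$ with $d(x,b)=r$ lying on either side of $x$. The link is a complete bipartite graph, with parts of sizes $1+|K_1|$ and $1+|K_2|$ and with edges of length $\pi/2$. So the condition holds.

Now consider a vertex over $(x,r)$, where $x$ is a vertex of $T$. Let $K$ be generated by the $F_b$ with $d(x,b)=r$. For $1 \leq i \leq 4$, let $K_i \leq K$ be generated by those for which the geodesic from $x$ to $b$ starts with the $i$th edge at $x$. The subgroups $K_i$, which are trivial if $r \leq 0$, generate their direct product. In the $i$th strip, consider the direction making an angle $\theta$ with the upward vertical. Its stabiliser in $K$ is $K$ if $\theta \leq \pi/4$, is $K_i$ if $\pi/4< \theta \leq 3\pi/4$, and is trivial otherwise. So the link has vertices $o$, $p_i$, $q_{i,fK_i}$ and $s_f$, for $1 \leq i \leq 4$ and $f \in K$. Its edges are
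$$[o,p_i] \text{ of length } \tfrac{\pi}{4}, \qquad [p_i,q_{i,fK_i}] \text{ of length } \tfrac{\pi}{2}, \qquad [q_{i,fK_i},s_f] \text{ of length } \tfrac{\pi}{4}.$$
The edges of the first two kinds form a tree $\Theta$. Let $\Omega$ be the union of the edges of the third kind.

An embedded cycle of length $l\pi/2$ in $\Omega$ gives a relation $f_1 \cdots f_l=1$ with $f_j \in K_{i_j} \setminus \{1\}$, where cyclically consecutive indices $i_j$ are distinct. This forces $l \geq 4$.

Any other embedded cycle alternates between arcs in $\Theta$ and arcs in $\Omega$, with endpoints among the vertices $q$. If the two endpoints of an arc have the same index $i$, its length is $\pi$ in $\Theta$ and at least $\pi$ in $\Omega$. If they have different indices, its length is $3\pi/2$ in $\Theta$ and at least $\pi/2$ in $\Omega$. So the cycle has length at least $2\pi$, whether it has one arc in $\Theta$ or several.
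\end{proof}

\end{document}
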